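# Regular separability of context-free and VASS languages is decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that it is decidable whether a context-free language and the reachability language of a vector addition system with states (VASS) can be separated by a regular language. This settles the open "CFL vs. VASS" problem. Decidability extends to pushdown VASS against VASS, over both finite and infinite words. The proof rests on a structure theorem: inseparability is always witnessed by a single pumping pattern that the two languages traverse at different speeds.

## 1. Introduction

Languages $L$ and $K$ are *separable* if some regular language contains $L$ and is disjoint from $K$. A *VASS* is a finite automaton with counters over $\mathbb N$ and no zero tests. A *pushdown VASS* (PVASS) also has a stack. Both may have $\varepsilon$-transitions, start with all counters zero, and accept in a final state with all counters zero.

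### Previous results

Separability is undecidable for two context-free languages [SW76], and even for two one-counter automata with zero tests [CL19].

It is decidable for one-dimensional VASS [CL19], integer VASS [CCLP17] and coverability languages [CLM+18], and for each of these against arbitrary VASS [CZ20]. The strongest result so far is that of Keskin and Meyer [KM24]: separability of two VASS languages is decidable and Ackermann-complete. Over infinite words, Baumann, Meyer and Zetzsche [BMZ23] proved decidability for two Büchi VASS. Baumann, Keskin, Meyer and Zetzsche [BKMZ24] then proved EXPSPACE-completeness.

The case of one context-free language and one VASS language remained open. Orlikowski and Zetzsche [OZ26] list it, in November 2026, as the first of three remaining challenges in the area. They also observe that it subsumes the case of two VASS. The corresponding disjointness problem is PVASS reachability, recently proved decidable by Guttenberg, Keskin and Meyer [GKM26].

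### New results

**Theorem A.** It is decidable whether a given context-free language and a given VASS language are separable. The same holds for a PVASS language and a VASS language.

A *linear witness* for $(L,K)$ consists of words $u_0,v_1,u_1,\dots,v_q,u_q$ with $q\ge0$, integers $a_j$, and positive integers $b_j,b'_j$, such that for all large $t\in\mathbb N$,

$$u_0v_1^{a_1+b_1t}u_1\cdots v_q^{a_q+b_qt}u_q\in L,\qquad u_0v_1^{a_1+b'_1t}u_1\cdots v_q^{a_q+b'_qt}u_q\in K .$$

**Theorem B.** A PVASS language $L$ and a VASS language $K$ are inseparable if and only if they have a linear witness. In particular, they are separable if and only if their restrictions to every bounded language $w_1^*\cdots w_k^*$ are separable.

**Theorem C.** It is decidable whether the language of a Büchi PVASS (for instance, a Büchi pushdown automaton) and the language of a Büchi VASS can be separated by an $\omega$-regular language.

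So a stack may be added on one side of these problems, whereas a stack on both sides makes them undecidable. We obtain no complexity upper bound. The problems in Theorem A are Ackermann-hard, since they subsume the problem of [KM24].

The context-free case of Theorem A is complete at the end of Section 4. It needs neither Section 5 nor [GKM26].

### Method and credit

Inseparability gives sequences of words in $L$ and in $K$ that no finite automaton tells apart. We extract finitely many constraints from the second sequence. A well-quasi-order on derivation trees lets us pump the first sequence while respecting these constraints. This produces a pattern in $L$ whose loops can be reweighted into a VASS run. No KLMST decomposition is performed.

Several ingredients are borrowed:

- The reduction in Section 2 and the kinds of regular properties used in Section 4 come from [CCLP17, CZ20].
- The order on runs and its amalgamation property are from [Jan90, LPSS19]. The view through gap words is from [ASSZ24].
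- The final pattern is modelled on Lambert's iteration lemma [Lam92].
- Lemma 9 adapts an argument of Leroux [Ler11].

## 2. Conventions and reduction

For a morphism $\delta:\Sigma^*\to\mathbb Z^d$, call $\delta(w)$ the *effect* of $w$, and write $\delta_c$ for its $c$-th coordinate. Let $D(\delta)$ be the set of words of effect $0$ all of whose prefixes have effect $\ge0$.

Let $\mathcal P_d$ be the class of languages of PVASS with $d$ counters, and let $\mathcal P=\bigcup_d\mathcal P_d$. The languages in $\mathcal P_d$ are exactly those of the form $h(L(G)\cap D(\delta))$, where $G$ is a context-free grammar, $\delta$ has dimension $d$, and $h$ maps letters to letters or $\varepsilon$. VASS languages have the same form with $L(G)$ regular. Each $\mathcal P_d$ is effectively closed under rational transductions.

All convex geometry is over $\mathbb Q$. Cones are convex and contain $0$, and $\operatorname{ri}$ denotes relative interior. We use the following standard facts.

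- For $S\neq\emptyset$, the recession cone $\operatorname{rec}(S)$ of the closed convex hull of $S$ is closed. It is polyhedral if that hull is a polyhedron. It contains $e$ whenever $s+Ne\in S$ for some $s$ and all large $N$.
- A convex set and its closure have the same relative interior. For a cone $C$, we have $\overline C+\operatorname{ri}C\subseteq\operatorname{ri}C$.
- The relative interior of a cone generated by finitely many vectors consists of their combinations with all coefficients positive.

**Proposition 1.** For $L\in\mathcal P_d$ and a morphism $\varphi$ into $\mathbb Z^n$, the closed convex hull of $\varphi(L)$ is a polyhedron.

For $d=0$ this is immediate from Parikh's theorem. The general case is proved in Section 5.

**Proposition 2.** If $L\in\mathcal P_d$ and $D(\varphi)$ are inseparable, then they have a linear witness.

This is proved in Section 4, using Proposition 1 only for the same $d$.

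**Proof of Theorems A and B.** A linear witness implies inseparability. Indeed, if $t$ is a large multiple of $N!$, then $v^{a+bt}$ and $v^{a+b't}$ act identically on every deterministic automaton with $N$ states.

Let $L\in\mathcal P_d$ and $K=g(R\cap D(\varphi_1))$ with $R$ regular. Write
$$g^{-1}(L)\cap R=h(L'),\qquad L'=L(G)\cap D(\delta)\in\mathcal P_d,$$
and put $\varphi=\varphi_1\circ h$. Then $D(\varphi)=h^{-1}(D(\varphi_1))$. We claim that the following are equivalent:

1. $L$ and $K$ are inseparable.
2. $L'$ and $D(\varphi)$ are inseparable.
3. $(L',D(\varphi))$ has a linear witness.
4. $(L,K)$ has a linear witness.

If a regular $S$ contains $L'$ and avoids $D(\varphi)$, then $g(R\setminus h(S))$ contains $K$ and avoids $L$. This gives (1)⇒(2). Proposition 2 is (2)⇒(3).

For (3)⇒(4), apply $h$ to the witness. The first family of words then lies in $R$. After replacing $t$ by a suitable multiple of $t$, so does the second. Now apply $g$. We saw (4)⇒(1) above, so Theorem B follows.

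Condition (3) is semi-decidable. For fixed words $u_j,v_j$, consider the exponent vectors $(n_j)$ with $u_0v_1^{n_1}\cdots v_q^{n_q}u_q\in L(G)$. They form an effectively semilinear set by Parikh's theorem. Membership of this word in $D(\delta)$ or $D(\varphi)$ is directly expressible in Presburger arithmetic. So each candidate witness can be checked.

Separability is also semi-decidable: enumerate regular languages $S$ and test $L\setminus S=\emptyset$ and $K\cap S=\emptyset$. The second test is VASS reachability [May84]. The first is context-free emptiness if $d=0$, and PVASS reachability [GKM26] in general. Running both semi-algorithms proves Theorem A. ∎

## 3. Runs, frames and patterns

### Runs and insertions

Fix $\delta:\Sigma^*\to\mathbb Z^d$ and a grammar with rules of the forms $X\to YZ$, $X\to a$ and $X\to\varepsilon$. A *run of type* $(x,X,y)$ is a derivation tree with root $X$ whose yield takes the counters from $x$ to $y$ within $\mathbb N^d$. Every subtree of a run is a run and has a type. A run can be *shifted* by adding a vector from $\mathbb N^d$ to all its counter values.

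A *context* for $X$ is a possibly trivial derivation $X\Rightarrow^*uXv$, viewed as a tree with a hole. Its *spine* is the path from the root to the hole.

An *insertion* $g$ into a run $T$ assigns to each node $\nu$ a context $g_\nu$ for the nonterminal of $\nu$. The tree $T[g]$ is obtained by inserting $g_\nu$ just above $\nu$, for every $\nu$. The product $gh$ places each $h_\nu$ in the hole of $g_\nu$.

Each node determines two *gaps* in the yield of $T$, just left and just right of the node's own yield. Number the gaps $1,\dots,r$ in depth-first order. Let $g_p$ be the word that $g$ places in gap $p$. Then $(gh)_p$ is $g_ph_p$ for a left gap and $h_pg_p$ for a right gap.

Given $o_0\in\mathbb N^d$, the *offsets* of $g$ are $o_p=o_0+\delta(g_1\cdots g_p)$. The insertion is *valid* with these offsets if they are all nonnegative and $T[g]$, started at $x+o_0$, is a run. Write $T\le T'$ if the run $T'$ arises in this way. Let $M(T)$ be the set of insertions that are valid with $o_0=o_r=0$.

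Parts (a) and (b) of the next lemma are due to [LPSS19].

**Lemma 3.**

(a) If $g,h$ are valid with offsets $(o_p),(o'_p)$, then $gh$ is valid with offsets $(o_p+o'_p)$. In particular, $M(T)$ is a monoid.

(b) Every infinite sequence of runs contains $T_i\le T_j$ with $i<j$. Hence every set of runs has a finite subset, called a *basis*, such that each of its runs lies above a basis element.

(c) The language $\{g_1\#\cdots\#g_r: g\in M(T)\}$ is in $\mathcal P_d$.

*Proof.* (a) In $g_ph_p$, execute $g_p$ shifted by $o'_{p-1}$ and then $h_p$ shifted by $o_p$. The other order is symmetric.

(b) By Dickson's lemma, assume that the roots have the same nonterminal and nondecreasing vectors. Label each node by its rule and by the counter vectors before it, after it, and between its children. Kruskal's theorem for ordered trees gives an embedding of some $T_i$ into a later $T_j$. It preserves rules, left-to-right order and nearest common ancestors, and it does not decrease the vectors. The parts of $T_j$ skipped by the embedding form an insertion. The inequalities between vectors say that its offsets are nonnegative.

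(c) As $g$ ranges over all insertions, the yields of $T[g]$, with the ends of the gaps marked, form a context-free language. We have $g\in M(T)$ exactly when this yield leads from $x$ to $y$ within $\mathbb N^d$ and, at both ends of each gap, the counters are at least their values in $T$. A fixed lower bound is tested by subtracting it and adding it back. Finally, erase the letters of $T$. ∎

### Frames

A *frame* consists of *base words* $z_0,\dots,z_r$ and a submonoid $M$ of $(\Sigma^*)^r$. In each coordinate, or *gap*, the product is either concatenation or concatenation in the opposite order. Put
$$[g]=z_0g_1z_1\cdots g_rz_r,\qquad [M]=\{[g]:g\in M\}.$$
The *code* of $M$ is the language $\{g_1\#\cdots\#g_r:g\in M\}$. If a letter occurs equally often in all words of $[M]$, then it occurs in no gap word, because $M$ contains the identity.

**Lemma 4.** Let $L\in\mathcal P_d$ and let $H$ be a VASS language. Then $L\cap H$ is a finite union of sets $[M]$, where $M$ is a frame with code in $\mathcal P$. Each such $M$ is a submonoid of a frame $\widehat M$ with the same base words, with code in $\mathcal P_d$, and with $[\widehat M]\subseteq L$.

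*Proof.* The product construction gives $L\cap H=h(L(G)\cap D(\delta)\cap D(\delta'))$, where $\delta$ has dimension $d$ and $h(L(G)\cap D(\delta))\subseteq L$. Take a basis of the accepting runs for the counters $(\delta,\delta')$. For each basis element $T$, let $M$ be the image of $M(T)$ under $h$. Define $\widehat M$ in the same way, ignoring $\delta'$. Now apply Lemma 3. ∎

### Patterns

A *pattern* is an expression $u_0v_1^{t+a_1}u_1\cdots v_q^{t+a_q}u_q$ with $a_j\in\mathbb Z$. It denotes a word for each large $t$. The $v_j$ are its *loops*.

An *$M$-pattern* is a tuple $P=(P_1,\dots,P_r)$ of patterns such that $P(t)\in M$ for all large $t$. Products of $M$-patterns are $M$-patterns. For $g\in M$, both the constant $g$ and $g^{t+a}$ are $M$-patterns.

Fix a morphism $\varphi:\Sigma^*\to\mathbb Z^n$. Let $C_p(M)$ be the cone generated by the effects $\varphi(v)$ of the loops $v$ of $P_p$, over all $M$-patterns $P$.

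**Lemma 5.** Let $M$ have its code in $\mathcal P_d$. Let $E$ be the set of effects of infixes of the words $g_p$, for $g\in M$.

(a) There is a finite set $B$ with $E\subseteq B+C_p(M)$.

(b) The cone $\overline{C_p(M)}$ is polyhedral.

Only (b) uses Proposition 1.

*Proof.* (a) Consider the words of the code with one pair of brackets placed around an infix of the $p$-th component. They form a language in $\mathcal P_d$. By Lemma 4, this language is a finite union of sets $[M']$. The gap words of each $M'$ contain neither brackets nor $\#$.

For $f\in M'$, deleting the brackets from $[f^t]$ and cutting at $\#$ gives an $M$-pattern. Therefore the effect of the bracketed infix of $[f]$ is that of $[1]$ plus a sum of loop effects from $C_p(M)$. This proves (a).

(b) Each loop effect lies in $\operatorname{rec}(E)$. Together with (a), this gives $\operatorname{rec}(E)=\overline{C_p(M)}$. The infixes form a language in $\mathcal P_d$, so Proposition 1 applies. ∎

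## 4. Proof of Proposition 2

Let $L\in\mathcal P_d$ be inseparable from $D(\varphi)$, where $\varphi:\Sigma^*\to\mathbb Z^n$. In this section, effects and counters refer to $\varphi$. A loop *touches* counter $c$ if its effect on $c$ is nonzero. A cone touches $c$ if one of its vectors has a nonzero $c$-entry.

### 4.1 Cutting the words into pieces

Fix a non-principal ultrafilter on the positive integers. Limits and the phrase "almost all $k$" refer to it. An integer sequence that is bounded below is either constant for almost all $k$ or tends to $\infty$.

For sequences of words $\mathbf y=(y_k)$ and $\mathbf y'=(y'_k)$, write $\mathbf y\sim\mathbf y'$ if, for every regular $S$, we have $y_k\in S\Leftrightarrow y'_k\in S$ for almost all $k$. Sequences are concatenated termwise.

Let $\equiv_\ell$ be the intersection of all congruences on $\Sigma^*$ with at most $\ell$ classes. It has finite index. By inseparability, there are $w_k\in L$ and $w'_k\in D(\varphi)$ with $w_k\equiv_kw'_k$. Hence $\mathbf w\sim\mathbf w'$.

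**Lemma 6.** If $\mathbf y_1\cdots\mathbf y_m\sim\mathbf y'$, then $\mathbf y'=\mathbf y'_1\cdots\mathbf y'_m$ with $\mathbf y_i\sim\mathbf y'_i$ for all $i$.

*Proof.* Let $S_{i,\ell}$ be the $\equiv_\ell$-class containing $y_{i,k}$ for almost all $k$. For each $\ell$, almost all $y'_k$ lie in the regular language $S_{1,\ell}\cdots S_{m,\ell}$. For each $k$, factor $y'_k$ according to the largest $\ell\le k$ for which this holds. It always holds for $\ell=1$, and the chosen $\ell$ tends to $\infty$. ∎

A linear form $\lambda$ is *bounded on* $\mathbf y$ if there is a constant $B$ such that, for almost all $k$, every prefix $u$ of $y_k$ satisfies $|\lambda(\varphi(u))|\le B$. These forms constitute a vector space. Let $V(\mathbf y)\subseteq\mathbb Q^n$ be their common kernel. Thus $\lambda$ is bounded on $\mathbf y$ exactly when it vanishes on $V(\mathbf y)$.

For fixed $\lambda$ and $B$, the condition on prefixes is regular, so $V$ is invariant under $\sim$. Passing to a factor of $\mathbf y$ can only shrink $V$.

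Call $\mathbf y$ *irreducible* if in every finite factorization of $\mathbf y$ some factor has the same space $V(\mathbf y)$. By induction on $\dim V$, every sequence is a finite product of irreducible ones. Write $\mathbf w=\mathbf y_1\cdots\mathbf y_m$ with irreducible factors, and let $\mathbf w'=\mathbf y'_1\cdots\mathbf y'_m$ be given by Lemma 6. Put
$$V_i=V(\mathbf y_i),\qquad x_i=\lim_k\varphi(y'_{1,k}\cdots y'_{i,k})\in(\mathbb N\cup\{\infty\})^n .$$
Then $x_0=x_m=0$. Choose a regular language $R_i$ that contains almost all $y_{i,k}$ and whose words have uniformly bounded prefix values under each form vanishing on $V_i$.

### 4.2 A safe frame

A word is *$\ell$-safe from $x$* if the following holds for every $c$ with $x(c)<\infty$. As $u$ runs through the prefixes of the word, the value $x(c)+\varphi_c(u)$ does not become negative before it has been at least $\ell$.

The *mirror image* of a condition is obtained by reading from right to left and negating effects. The mirror image of "$\ell$-safe from $x$" is "$\ell$-safe *to* $x$". For fixed $\ell$, both properties are regular.

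For each $\ell$, almost all $y'_{i,k}$ are $\ell$-safe from $x_{i-1}$ and to $x_i$, because $w'_k\in D(\varphi)$. Hence so are almost all $y_{i,k}$.

Take new letters $\bullet,\diamond$ of effect zero, and consider words
$$y_1\bullet y_2\bullet\cdots y_m\bullet\diamond^\ell\qquad(y_i\in\Sigma^*).$$
Call $y_i$ the $i$-th *piece* and $\diamond^\ell$ the *tail*. Define two languages of such words:

- $L^\bullet$ requires $y_1\cdots y_m\in L$ and $y_i\in R_i$ for all $i$.
- $H$ requires every $y_i$ to be $\ell$-safe from $x_{i-1}$ and to $x_i$.

Clearly $L^\bullet\in\mathcal P_d$. The language $H$ is accepted by a VASS that guesses $\ell$ and keeps one copy of it for the tail and one for each condition. For a condition "from", it simulates counter $c$ starting at $x_{i-1}(c)$. It stops either at the end of the piece or at a guessed position where it checks that the value is at least $\ell$. Conditions "to" are symmetric, with the simulation starting from a guessed value.

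There are numbers $\ell_k\to\infty$ such that $\tilde w_k=y_{1,k}\bullet\cdots y_{m,k}\bullet\diamond^{\ell_k}$ lies in $L^\bullet\cap H$ for almost all $k$.

In a frame with $[M]\subseteq L^\bullet$, each gap belongs to one piece or to the tail. Call an $M$-pattern $P$ *safe* if, for each $i$, the $i$-th piece of $[P]$ satisfies (S) below for every $c$ with $x_{i-1}(c)<\infty$, and its mirror image for every $c$ with $x_i(c)<\infty$.

> **(S)** The first loop touching $c$, if there is one, has positive effect on $c$. Started at $x_{i-1}(c)$, the counter stays nonnegative up to the end of the first copy of that loop, or throughout the piece if there is no such loop.

**Lemma 7.** There are a frame $M$ with code in $\mathcal P_d$ and an $M$-pattern $F$ such that:

(a) $[M]\subseteq L^\bullet$, and for almost all $k$ we have $\tilde w_k=[g^{(k)}]$ with $g^{(k)}\in M$;

(b) $F$ is safe, and so is $FZF$ for every $M$-pattern $Z$;

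(c) for each gap $p$, the loop effects of $F_p$ span the same space as $C_p(M)$.

*Proof.* Apply Lemma 4 to $L^\bullet\cap H$. One of the resulting frames $M_0\subseteq\widehat M$ has $\tilde w_k\in[M_0]$ for almost all $k$.

Every $M_0$-pattern whose tail grows with $t$ is safe. Indeed, a violation of (S) makes the counter negative while all its earlier values are bounded above independently of $t$. For large $t$, this contradicts membership in $H$.

By taking a product, choose an $M_0$-pattern $F^0$ with the following two properties:

- Its tail grows with $t$. For this, include a factor $g^t$ with $[g]=\tilde w_k$ and $\ell_k$ large.
- Whenever $C_p(M_0)$ touches $c$, some loop of $F^0_p$ touches $c$.

For a gap $p$ of piece $i$, call $(p,c)$ *quiet* if $x_{i-1}(c)<\infty$ and no cone $C_q(M_0)$ with $q\le p$ in this piece touches $c$, or if the mirror image holds.

Let $(p,c)$ be quiet. Every $g\in M_0$ has $\varphi_c(g_p)=0$, because $g_p$ is a loop of $g^t$. By Lemma 5(a), the values of $\varphi_c$ on prefixes of these words $g_p$ form a finite set $Q_{p,c}$.

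Let $M$ consist of all $g\in\widehat M$ such that, for every quiet $(p,c)$, we have $\varphi_c(g_p)=0$ and all prefixes of $g_p$ have their $\varphi_c$-value in $Q_{p,c}$. These conditions are regular and preserved by products. So $M$ is a frame containing $M_0$, its code is in $\mathcal P_d$, and (a) holds.

Let $Z$ be an $M$-pattern. We check (S) for $F^0ZF^0$; the mirror image is symmetric. Let $p$ be the first gap of piece $i$ for which $C_p(M_0)$ touches $c$. The earlier gaps of the piece are quiet for $c$, so no loop in them touches $c$.

Start the counter at $x_{i-1}(c)$. Any value it takes before gap $p$ in a word of $[M]$ is also taken there in some word $[g]$ with $g\in M_0$, and hence in $[gF^0]$. Since $gF^0$ is safe, this value is nonnegative. If $p$ does not exist, this covers the whole piece.

Otherwise, the value on entering gap $p$ is the same for all elements of $M$. In either orientation, $(F^0ZF^0)_p$ begins with $F^0_p$, which has a loop touching $c$. So (S) follows from the safety of $F^0$.

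Finally, choose an $M$-pattern $Z^0$ whose loop effects in each gap $p$ span the same space as $C_p(M)$. Put $F=F^0Z^0F^0$. ∎

From now on we consider only gaps in the pieces, and write $C_p=C_p(M)$. By the choice of $R_i$, we have $C_p\subseteq V_i$ for every gap $p$ of piece $i$. Lemma 7(b,c) has the following consequence, whose mirror image also holds.

> **(★)** Give the loops of $F_p$ the weights $\eta,\eta^2,\dots$ from left to right, with $\eta>0$ small. The weighted sum of their effects lies in $\operatorname{ri}C_p$. Suppose that $x_{i-1}(c)<\infty$ and that $C_p$ is the first cone of piece $i$ touching $c$. Then the $c$-entry of the running sum is zero before the first loop touching $c$, and positive afterwards.

### 4.3 A flow through the gaps

A *cut* of a piece is a position before, between or after its gaps. Counter $c$ is *left-anchored* at a cut of piece $i$ if $x_{i-1}(c)<\infty$ and no cone of the piece to the left of the cut touches $c$. *Right-anchored* is the mirror image, using $x_i$.

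**Lemma 8.** There are vectors $e_p\in\operatorname{ri}C_p$ such that:

(a) the sum $\sigma_i$ of the $e_p$ over the first $i$ pieces satisfies $\sigma_i(c)=0$ if and only if $x_i(c)<\infty$;

(b) at each cut, the sum $s$ of all earlier $e_p$ is nonnegative, and $s(c)=0$ only if $c$ is left- or right-anchored there.

*Proof.* **A first solution.** The elements $g^{(k)}$ factor each $\mathbf y_i$ into base words and gap words. Transfer this factorization to $\mathbf y'_i$ by Lemma 6. The base words are unchanged for almost all $k$, since singletons are regular. Let $g'_{p,k}$ be the word corresponding to $g^{(k)}_p$, and put $e^{(k)}_p=\varphi(g'_{p,k})$.

By Lemma 5(b), $\overline{C_p}$ is defined by finitely many integer inequalities $\lambda\ge0$. By Lemma 5(a), there is a constant $B$ such that every infix of $g_p^{(k)}$ has $\lambda$-value at least $-B$, for each of these $\lambda$. This property is regular: an automaton tracks the least value of a suffix of the word read so far. So almost all $g'_{p,k}$ have it too.

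Consequently, the following finitely many integer linear forms in the unknowns $(e_p)$ are bounded below on $e^{(k)}$, for almost all $k$:

- the forms $\lambda(e_p)$ just considered;
- the coordinates of the partial sums $e_1+\dots+e_p$, since $w'_k\in D(\varphi)$.

On $e^{(k)}$, each form is constant for almost all $k$ or tends to $\infty$. Choose $k$ and then $k'$ such that every form of the first kind takes the same value at both indices, and every form of the second kind is strictly larger at $k'$. Put $e=e^{(k')}-e^{(k)}$. Then $e_p\in\overline{C_p}$, all partial sums are nonnegative, and (a) holds.

**A gap with room to move.** If $V_i=0$, piece $i$ already has the required properties. Otherwise, irreducibility gives a gap $p^*$ of piece $i$ whose sequence of gap words has space $V_i$. The sequence $(g'_{p^*,k})_k$ has the same space.

Let $\lambda\ge0$ be one of the inequalities defining $\overline{C_{p^*}}$, and suppose $\lambda(e_{p^*})=0$. Then $\lambda(e^{(k)}_{p^*})$ is constant for almost all $k$. Both prefixes and suffixes of $g'_{p^*,k}$ have $\lambda$-value at least $-B$. So $\lambda$ is bounded on this sequence and vanishes on $V_i$.

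Thus every defining inequality either vanishes on $V_i$ or is strict at $e_{p^*}$. Hence $e_{p^*}$ is an interior point of $\overline{C_{p^*}}$, and so of $C_{p^*}$, relative to $V_i$.

**Perturbation.** For each gap $p<p^*$ of the piece, let $f_p\in\operatorname{ri}C_p$ be the weighted sum from (★). Replace $e_p$ by
$$(1-\epsilon)e_p+\epsilon^{p+1}f_p\in\operatorname{ri}C_p .$$
At a cut to the left of $p^*$, the old sum $s\ge0$ becomes
$$(1-\epsilon)s+\epsilon\sigma_{i-1}+\sum_q\epsilon^{q+1}f_q,$$
where $q$ ranges over the earlier gaps of the piece.

Consider the $c$-entry for small $\epsilon>0$. If $\sigma_{i-1}(c)>0$, it is positive. If $\sigma_{i-1}(c)=0$ and some such $C_q$ touches $c$, it is positive by (★) applied to the first such $q$. In the remaining case it is zero and $c$ is left-anchored.

Treat the gaps $p>p^*$ by the mirror image, measuring sums backwards from $\sigma_i$. Then adjust $e_{p^*}$ to keep the total of the piece unchanged. The adjustment lies in $V_i$ and tends to $0$ with $\epsilon$, so $e_{p^*}$ remains an interior point. ∎

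### 4.4 The constant terms

Let $J=\{(i,c):x_i(c)<\infty\}$. Define a monoid morphism $\Phi:M\to\mathbb Z^J$ by letting $\Phi(g)_{i,c}$ be the sum of $\varphi_c(g_p)$ over the gaps of the first $i$ pieces. Let $\xi_{i,c}$ be $x_i(c)$ minus the effect on $c$ of the first $i$ pieces of $[1]$. Let $\Lambda$ be the subgroup generated by $\Phi(M)$.

Effects modulo a fixed $N$ are regular properties, so $\Phi(g^{(k)})\equiv\xi\pmod N$ for almost all $k$. Therefore $\xi\in\Lambda+N\mathbb Z^J$ for all $N$. In the finitely generated abelian group $\mathbb Z^J/\Lambda$, only $0$ is divisible by every $N$. Hence
$$\xi\in\Lambda .$$
Fix finitely many elements $h_j\in M$ whose images under $\Phi$ generate $\Lambda$.

### 4.5 The witness

**Choosing the pattern and its weights.** We build a pattern $P=FZ^NF$ and give each loop a positive rational weight. The weighted loop effects in gap $p$ will add up to $e_p$.

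Let $s^-_p$ and $s^+_p$ be the sums of Lemma 8 before and after gap $p$. Let $I_p$ be the set of counters touched by $C_p$.

Weight the leftmost copy of $F_p$ as in (★), and start the running sum at $s_p^-$. If $c\in I_p$ and $s_p^-(c)=0$, then $c$ cannot be right-anchored at this cut. So it is left-anchored and (★) applies. Entries that are already positive stay positive when $\eta$ is small. The running sum therefore ends at a vector $\tilde s_p^-$ that is positive on $I_p$.

In the mirror image, weight the rightmost copy of $F_p$ so that it leads from a vector $\tilde s_p^+$, positive on $I_p$, to $s_p^+$.

For small $\eta$, the difference $\tilde s_p^+-\tilde s_p^-$ still lies in $\operatorname{ri}C_p$. So, relative to the span of $C_p$, it is interior to a cone generated by finitely many loop effects of $M$-patterns. Let $Z$ be the product of these patterns, for all $p$, and of the patterns $h_j^t$. Then $\tilde s_p^+-\tilde s_p^-$ is a combination of all the loop effects of $Z_p$ with positive coefficients.

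Use these coefficients, divided by $N$, as weights in each of the $N$ copies of $Z_p$. The running sum stays within $O(1/N)$ of the segment from $\tilde s_p^-$ to $\tilde s_p^+$. Fix $N$ so large that it stays positive on $I_p$, for every $p$. Outside $I_p$, the running sum does not change in gap $p$.

Scale all weights to integers. We obtain the following property.

> **(W)** Before, between and after the loops of piece $i$, the running sum $s$ is nonnegative. If $s(c)=0$, then either $x_{i-1}(c)<\infty$ and no earlier loop of the piece touches $c$, or $x_i(c)<\infty$ and no later loop of the piece touches $c$. At the end of piece $i$, we have $s(c)=0$ whenever $x_i(c)<\infty$.

**Correcting the constant terms.** The vector $\Phi(P(t))$ is affine in $t$ and lies in $\Lambda$ for all large $t$. So its constant term lies in $\Lambda$. In one copy of $Z$, replace each $h_j^t$ by $h_j^{t+n_j}$, with integers $n_j$ chosen to make this constant term equal to $\xi$. The loops are unchanged. The result is still an $M$-pattern of the form $FZ'F$, so it is safe.

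**Verification.** Erase $\bullet$ and the tail from $[P]$. This gives a pattern
$$\pi(t)=u_0v_1^{a_1+t}u_1\cdots v_q^{a_q+t}u_q$$
with $\pi(t)\in L$ for all large $t$. Let $b'_j$ be the weight of $v_j$, and put
$$\pi'(t)=u_0v_1^{a_1+b'_1t}u_1\cdots v_q^{a_q+b'_qt}u_q .$$

For $(i,c)\in J$, the first $i$ pieces of $\pi'(t)$ have effect exactly $x_i(c)$ on $c$. Indeed, the constant term has been corrected, and the coefficient of $t$ vanishes by (W). In particular, $\varphi(\pi'(t))=x_m=0$.

It remains to check nonnegativity. On a power of a word, a counter attains its minimum in the first or the last copy. So within each piece it suffices to inspect windows of the following form: the last copy of a loop, the constant word following it, and the first copy of the next loop. Windows are truncated at the ends of the piece.

In such a window, counter $c$ has value $t\,s(c)+O(1)$, where $s$ is the running sum. If $s(c)>0$, this is positive for large $t$.

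Suppose $s(c)=0$. In the first alternative of (W), the counter enters the piece with value exactly $x_{i-1}(c)$, and no earlier loop of the piece touches it. Then (S) says that it is nonnegative in the window. The second alternative follows from the mirror image of (S), because the counter leaves the piece with value exactly $x_i(c)$.

Hence $\pi'(t)\in D(\varphi)$ for all large $t$. This proves Proposition 2. ∎

## 5. Proof of Proposition 1

This section is needed only for $d>0$. For VASS, the statement follows from [Ler11]. For PVASS, the decomposition of [GKM26] gives related information. We give a direct, non-effective proof.

Call a subset of $\mathbb Q^k$ *definable* if it is a finite union of sets given by finitely many strict or weak linear inequalities. We use three standard facts:

- Definable sets are closed under linear images, by Fourier–Motzkin elimination.
- The closure of a definable convex set is a polyhedron.
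- If $S$ is definable and convex, then the cone generated by $\{1\}\times S$ is definable.

Let $\Psi$ be the Parikh map. We prove the following stronger statement by induction on $d$: **for $L\in\mathcal P_d$, the convex hull of $\Psi(L)$ is definable.** Assume it for fewer than $d$ counters, and fix a grammar and $\delta$ as in Section 3. It suffices to treat the Parikh vectors of the runs of one type $\alpha$.

### 5.1 Optimal runs

A *cost* is a linear map from Parikh vectors to some $\mathbb Q^j$, ordered lexicographically. A run is *optimal* if it has minimum cost among the runs of its type. Let $O$ be the set of Parikh vectors of optimal runs of type $\alpha$.

It suffices to prove, for every cost, that $\overline{\operatorname{conv}}\,O$ is a polyhedron. Indeed, $\operatorname{conv}O$ is then the union of the relative interior of this polyhedron and the sets $\operatorname{conv}(O\cap \mathcal F)$, for its facets $\mathcal F$. Each nonempty $O\cap \mathcal F$ is the set of optimal vectors for a cost with one more component. Induction on the dimension of the polyhedron shows that $\operatorname{conv}O$ is definable. The trivial cost gives the statement we want.

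Fix a cost with $O\ne\emptyset$, and put $R=\operatorname{rec}(O)$. For every type, fix a basis of its optimal runs and call its members *basic*. A subtree of an optimal run is optimal and may be exchanged for any optimal run of the same type. Call a type *useful* if it occurs in an optimal run of type $\alpha$.

For basic $T$, let $M^0(T)$ be the monoid of insertions in $M(T)$ whose inserted letters have total cost zero. Call a type $\beta$ *settled* if some polyhedral cone $Q\subseteq R$ contains $\Psi(M^0(T))$ for all basic $T$ of type $\beta$.

If $\alpha$ is settled, then $\overline{\operatorname{conv}}\,O$ equals $Q$ plus the convex hull of the vectors of the basic runs of type $\alpha$. So our goal is to show that $\alpha$ is settled.

### 5.2 Spines

Let $T$ be basic and let $\nu$ be a node of $T$. Regard a type as a nonterminal together with a vector in $\mathbb N^{2d}$, having $d$ left and $d$ right coordinates. Let $I_\nu$ be the set of coordinates that are unbounded on the spines of $g_\nu$ in the runs $T[g]$, for $g\in M^0(T)$. The offsets at the top and at the hole of $g_\nu$ vanish outside $I_\nu$, because they are multiplied by $N$ in $g^N$.

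A side of $\nu$, left or right, is *rigid* if none of its coordinates is in $I_\nu$. A *rigid subtree* of $T[g]$ is a subtree hanging off the spine of some $g_\nu$ on a rigid side. Rigid subtrees have only finitely many types.

The *successors* of $\beta$ are the types of rigid subtrees, over all basic $T$ of type $\beta$. Call $g\in M^0(T)$ *reduced* if all its rigid subtrees are basic.

**Lemma 9.** If $T$ is basic and of useful type, then some polyhedral cone $Q_T\subseteq R$ contains $\Psi(g)$ for all reduced $g\in M^0(T)$.

*Proof.* Let $\tau_\nu\in\mathbb N^{2d}$ be the vector of $\nu$ in $T$. Going down its spine, a valid context describes a path in $\mathbb N^{2d}$. Every part of this path, with its hanging subtrees, can be shifted by any nonnegative vector.

**High midpoints.** A family $(\zeta_\nu)$ of nonnegative vectors is a *midpoint* of $g\in M^0(T)$ if each spine of $g_\nu$ has a node with the nonterminal of $\nu$ and the vector $\tau_\nu+\zeta_\nu$.

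Midpoints can be added. Cut $g_\nu=g'g''$ and $h_\nu=h'h''$ at their midpoints, and use $g'h'g''h''$. Each of the four parts is shifted by a nonnegative vector, and the offsets add.

Let $j\in I_\nu$. By Dickson's lemma, there are $g,h\in M^0(T)$ whose spines at $\nu$ contain nodes with the same nonterminal and with vectors $\rho$ and $\rho+\Delta$, where $\Delta\ge0$ and $\Delta(j)>0$. Cut $g_\nu=g'g''$ and $h_\nu=h'h''$ at these nodes. Let $o,\bar o$ be the offsets of $g_\nu$ at its top and hole, and $o',\bar o'$ those of $h_\nu$. Then
$$\tau_\nu+o+o'\xrightarrow{h'}\rho+\Delta+o\xrightarrow{g''}\tau_\nu+\bar o+\Delta+o\xrightarrow{g'}\rho+\Delta+\bar o\xrightarrow{h''}\tau_\nu+\bar o+\bar o'$$
is valid. Use this context at $\nu$, and use $gh$ at the other nodes. This gives a midpoint with $\zeta_\nu(j)>0$.

By addition, there are midpoints that are arbitrarily large on all the sets $I_\nu$ simultaneously.

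**A definable cone.** Form a finite graph $\Gamma_\nu$. Its vertices are the spine types occurring at $\nu$, with the coordinates in $I_\nu$ deleted. Its edges are the spine steps that occur, labelled by the rule and by the side of the hanging subtree.

Each $g_\nu$ traces a closed walk at the vertex given by the type of $\nu$, and products concatenate these walks. So $\Gamma_\nu$ is strongly connected, and some reduced insertion uses every edge of every $\Gamma_\nu$.

Assign to each edge $e$ a set $W_e$ of hanging trees:

- If its side is rigid, $W_e$ is the finite set of basic runs of the type determined by $e$.
- Otherwise, $W_e$ is the set of all runs of the type determined by $e$ when the counters unbounded on that side are ignored.

In the second case fewer than $d$ counters remain. So in both cases $\operatorname{conv}\Psi(W_e)$ is definable.

Consider the families $(n_e,\psi_e)_e$ satisfying these conditions:

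1. Each $(n_e,\psi_e)$ lies in the cone generated by $\{1\}\times\Psi(W_e)$.
2. The numbers $n_e$ form a circulation on each $\Gamma_\nu$.
3. The vector $\sum_e\psi_e$ has cost zero.
4. If each $\psi_e$ is placed in the gap given by its node and side, then the resulting offsets, starting from $o_0=0$, are nonnegative and end with $o_r=0$.

The sums $\sum_e\psi_e$ form a definable cone containing $\Psi(g)$ for every reduced $g$. Let $Q_T$ be its closure.

**Inclusion in $R$.** The solutions with all $n_e>0$ are dense among all solutions, so it suffices to treat one of them. After clearing denominators, Euler's theorem realizes it by an insertion $\kappa$. This insertion has cost zero and satisfies condition 4. Each $\kappa_\nu$ is valid on the coordinates outside $I_\nu$.

Choose $g\in M^0(T)$ with a midpoint so high that each $\kappa_\nu$ is valid from $\tau_\nu+\zeta_\nu$. Insert $\kappa_\nu^N$ at that midpoint, for every $\nu$. Let $o,\bar o\ge0$ be the offsets of $\kappa_\nu$ at its top and hole. The two parts of $g_\nu$ are shifted by $No$ and $N\bar o$. The copies of $\kappa_\nu$ start at the vectors
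$$\tau_\nu+\zeta_\nu+(N-i)o+i\bar o\ \ge\ \tau_\nu+\zeta_\nu\qquad(0\le i<N).$$
So the result is in $M^0(T)$, and its Parikh vector is $\Psi(g)+N\Psi(\kappa)$. Since the type of $T$ is useful, $\Psi(\kappa)\in R$. ∎

### 5.3 Growing types

**Lemma 10.** Let $\beta$ be useful, and let $\beta'\ne\beta$ be reachable from $\beta$ by successor steps. Suppose there are optimal runs $U\le U'$ of types $\beta$ and $\beta'$. Then every successor $\gamma$ of $\beta'$ is settled.

*Proof.* If $T'[h]$ has a rigid subtree of some type, then $T'[h^N]$ has $N$ disjoint subtrees of that same type, because the offsets on a rigid side vanish. Consequently, some optimal run $Y$ of type $\beta$ has three disjoint subtrees equal to $U'$.

Write $\beta=(x,X,y)$ and $\beta'=(x+e,X,y+e')$. The support $I$ of $e+e'$ is nonempty. Let $U$ and $U'$ have costs $\mu_0$ and $\mu_0+\mu$. Iterating the insertion from $U$ to $U'$ gives, for each $s\in\mathbb N$, a run $U_s$ of type $(x+se,X,y+se')$ and cost $\mu_0+s\mu$.

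Let $t\in\mathbb N$. In $Y$, replace the first and third copies of $U'$ by $U_{t+1}$, and start the counters at $x+2te$. The three subtrees are then executed with shifts $te$, $t(e+e')$ and $te'$. The four parts of the yield around them have shifts $2te$, $t(e+e')$, $t(e+e')$ and $2te'$. We obtain a run of type $(x+2te,X,y+2te')$ and cost $\mu_0+2t\mu$.

Deleting one copy of $U'$ from $Y$ gives a context from $\beta$ to $\beta'$ of cost $-\mu$. Surround the run just built by $2t$ nested, shifted copies of this context. The result $Y_t$ has type $\beta$ and cost $\mu_0$, so it is optimal. It contains $U'$ shifted by $t(e+e')$.

Now let $T$ be basic of type $\gamma$. Let $M^I(T)$ be the monoid $M(T)$ formed with the counters in $I$ ignored. Take any $g\in M^I(T)$ whose inserted letters have cost zero and total $\delta$-effect zero. For each $s$, once $t$ is large enough, $T[g^s]$ is a genuine run whose type is $\gamma$ shifted by $t(e+e')$.

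Choose optimal runs $T'[h^N]$ of type $\beta'$ with $N$ disjoint subtrees of type $\gamma$. In $Y_t$, replace the shifted $U'$ by the shifted $T'[h^N]$. Then replace those $N$ subtrees by $T[g^s]$. Neither the type $\beta$ nor the cost changes. The Parikh vector has the form
$$A_t+N\bigl(A+s\Psi(g)\bigr),$$
where $A_t$ is independent of $N$, and $A$ is independent of $s,t,N$. Thus $A+s\Psi(g)\in R$ for every $s$. Since $R$ is a closed cone, $\Psi(g)\in R$.

By Lemma 3(c) and the induction hypothesis, $\operatorname{conv}\Psi(M^I(T))$ is a definable cone. Each of its points has a positive multiple in the monoid $\Psi(M^I(T))$. Intersect this cone with the subspace of cost zero and effect zero, and take the closure. This is a polyhedral subcone of $R$ containing $\Psi(M^0(T))$. Summing over the basic runs of type $\gamma$ settles $\gamma$. ∎

### 5.4 Conclusion

Let $B$ be the smallest set of types that contains $\alpha$ and contains all successors of its unsettled members. All types in $B$ are useful.

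The set $B$ is finite. Otherwise, König's lemma gives an infinite successor path $\beta_1,\beta_2,\dots$ of distinct unsettled types. Choose an optimal run of each type. Lemma 3(b) gives comparable runs at some indices $i<j$. Then Lemma 10 settles $\beta_{j+1}$, a contradiction.

Let $Q\subseteq R$ be the sum of the cones witnessing the settled types in $B$ and the cones $Q_T$ for the basic runs of the other types in $B$. This cone is polyhedral. We claim that $\Psi(g)\in Q$ whenever $T$ is basic of a type in $B$ and $g\in M^0(T)$. We use induction on the size of $T[g]$.

For a settled type the claim is immediate. Otherwise, each rigid subtree of $T[g]$ is a smaller run $T'[g']$, where $T'$ is basic of a type in $B$ and $g'\in M^0(T')$. By induction, $\Psi(g')\in Q$. Replacing each such subtree by $T'$ leaves a reduced insertion, whose Parikh vector lies in $Q_T$. Adding these vectors gives $\Psi(g)\in Q$.

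So $\alpha$ is settled, which proves Proposition 1. ∎

## 6. Infinite words: proof of Theorem C

A Büchi PVASS accepts an infinite word if some run on it visits final states infinitely often. Assume that each transition reads at most one letter and replaces the top stack symbol by a word.

For such a system with language $L$, let $L_\#$ consist of the words $u\#v$, with $v\neq\varepsilon$, that satisfy the following:

- Some run on $u$ reaches a state $q$ with top symbol $A$ and counters $x$.
- From there, a run on $v$ visits a final state and never exposes the stack below this cell. It ends in $q$ with top symbol $A$ and counters at least $x$.

Then $u\#v\in L_\#$ implies $uv^\omega\in L$.

The language $L_\#$ is effectively in $\mathcal P$. Keep two copies of the counters and freeze one copy at $\#$. At the end, decrement both copies together, and then decrement the live copy alone. For a Büchi VASS with language $K$, the same construction gives a VASS language $K_\#$.

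By Theorem A, it suffices to show that $L$ and $K$ have an $\omega$-regular separator exactly when $L_\#$ and $K_\#$ are separable.

If $S$ is an $\omega$-regular separator, then $\{u\#v: v\ne\varepsilon,\ uv^\omega\in S\}$ is regular [CNP93]. It separates $L_\#$ from $K_\#$.

Conversely, let a morphism $\theta$ into a finite monoid recognize a separator of $L_\#$ from $K_\#$. Consider the pairs $(s,e)=(\theta(u),\theta(v))$ with $u\#v\in L_\#$, $se=s$ and $e^2=e$. Let $S$ be the union, over these pairs, of the $\omega$-regular languages
$$\bigl(\theta^{-1}(s)\cap\Sigma^*\bigr)\bigl(\theta^{-1}(e)\cap\Sigma^+\bigr)^\omega .$$

Take an accepting run on $w\in L$. It has infinitely many moments after which the stack is never lower. By Dickson's lemma, infinitely many of these have the same state, the same top symbol and nondecreasing counters. We may assume that a letter and a final state occur between any two of them. Any two of these moments then define a word of $L_\#$. Ramsey's theorem gives $w\in S$.

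Finally, suppose $w\in S\cap K$. Write $w=w_0w_1\cdots$ with $\theta(w_0)=s$ and $\theta(w_i)=e$ for $i\ge1$, as in the definition of $S$. Dickson's lemma, applied to an accepting VASS run at these cut points, gives $i<j$ with
$$w_0\cdots w_i\,\#\,w_{i+1}\cdots w_j\in K_\# .$$
This word has the same image under $\theta$ as a word of $L_\#$, a contradiction. So $S$ separates $L$ from $K$. ∎
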